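\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,tikz,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\spn}{\operatorname{span}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{The 2-colored Links-Gould invariant does not detect the genus of a knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The span of each colored Links-Gould polynomial of a knot is at most four times its Seifert genus. For the second color, which is the $V_2$ polynomial of Garoufalidis and Kashaev, equality holds for all 352 million prime knots with at most 19 crossings, and Garoufalidis and Li asked whether it always holds. We show that it does not. We construct explicit knots for which the gap is arbitrarily large, and for which the third color gives a strictly better bound than the second. The proof combines the atypical weights of $U_q\mathfrak{sl}(2|1)$ with a cancellation found by Bigelow in the Burau representation of the six-strand braid group.
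\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For each $n\geq1$, the Hopf superalgebra $U_q\mathfrak{sl}(2|1)$ has a one-parameter family of simple modules of dimension $4n$. The associated knot invariant is the \emph{$n$-colored Links-Gould polynomial} $LG^{(n)}(K,t,q)$, and $LG^{(1)}$ is the original invariant of \cite{LG}. Write $\spn$ for the difference between the highest and lowest exponents of $t$. Every knot $K$ satisfies
\begin{equation}\label{eq:bound}
\spn LG^{(n)}(K)\leq 4\,g(K),
\end{equation}
where $g(K)$ is the Seifert genus. Kohli and Tahar proved this for $n=1$ \cite{KT}. It was extended to all $n$ in \cite[Theorem 1.3]{GHKKW}, and to other Lie superalgebras of type I in \cite{GLN}. Following \cite{GL}, we say that $LG^{(n)}$ \emph{detects the genus} of $K$ when \eqref{eq:bound} is an equality.

The first color cannot detect the genus of every knot, because it is invariant under mutation and the genus is not. The second color is different. It coincides with the polynomial $V_2$ of Garoufalidis and Kashaev \cite{GK}, up to replacing $q$ by $q^2$ \cite[Theorem 1.5]{GHKKW}. Garoufalidis and Li showed that $V_2$ detects the genus of all $352\,152\,252$ prime knots with at most $19$ crossings, and of infinitely many mutant pairs in the Kinoshita-Terasaka family. They asked whether it detects the genus of every knot \cite[Section 1.2]{GL}. As they observed, a positive answer would imply that Vassiliev invariants determine the genus.

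We prove that the answer is negative. Consider the following tangle, with seven endpoints at the bottom and seven at the top, written in the notation fixed at the end of this introduction:
\begin{equation}\label{eq:W}
\begin{aligned}
W={}&\bigl(\cup_4\,\sigma_5\sigma_6\,\sigma_3^{3}\sigma_7^{-3}\,\sigma_6\sigma_5\,\cap_4\bigr)
\bigl(\cup_3\,\sigma_4\sigma_5\sigma_6\sigma_7\,\sigma_2\sigma_8^{-1}\,\sigma_7\sigma_6\sigma_5\sigma_4\,\cap_3\bigr)\\
&\bigl(\sigma_2\sigma_3\sigma_6^{-1}\sigma_5^{-1}\bigr)\bigl(\sigma_1\sigma_2\bigr).
\end{aligned}
\end{equation}
Let $D=(\sigma_1\cdots\sigma_6)^7$ be the full twist, and let $K_{k,r}$ be the closure of $(WD^k)^r$.

\begin{thm}\label{thm:MAIN}
For all $k\geq100$ and $r\geq1$, the link $K_{k,r}$ is a knot, and
$$
\spn LG^{(n)}(K_{k,r})\leq(12k+19)\,r\quad\text{for }n=1,2,
\qquad
\spn LG^{(3)}(K_{k,r})=(12k+20)\,r .
$$
\end{thm}

Applying \eqref{eq:bound} with $n=3$ gives the following.

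\begin{cor}\label{cor:MAIN}
These knots satisfy $\spn V_2(K_{k,r})\leq 4\,g(K_{k,r})-r$. In particular $V_2$ does not detect the genus, and the gap can be arbitrarily large.
\end{cor}

Here is the idea of the proof. The full twists make one subspace of the state space dominate the degree in $t$. On that subspace, the leading coefficient of $W$ is a $U_q\mathfrak{sl}_2$ tangle operator with two extra factors inserted. These factors vanish on atypical weights: one kills spin $0$ on a group of two strands, and the other kills spin $1$ on a group of four strands. When $n=2$, four strands can only carry spin $0$, $1$ or $2$, and the first bracket of \eqref{eq:W} kills spin $2$. Only spin $0$ is left, so the four strands become invisible to the arcs that clasp them in the second bracket. The two ends of the upper clasping arc then have spin $0$, and the next copy of $W$ kills them. Hence the leading coefficient is nilpotent when $n=2$. When $n=3$ it is not.

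The vanishing on spin $2$ is not new. It expresses the vanishing of the Burau pairing of Bigelow's two arcs in the six-punctured disk \cite[Section 3]{Bi}, and we took the first bracket of \eqref{eq:W} from that example. A vanishing of the same kind underlies Ren's counterexample to the wrapping number conjecture \cite{Re}. We estimate degrees by counting odd generators, as in \cite{GLN}. The special role of a module tensored with its dual was already central in \cite{KT}. Top coefficients of $LG^{(1)}$ are studied in \cite{ALV}, and the growth of the genus under twisting in \cite{BT}; we do not use the results of these two papers.

\subsection*{Organization of the paper}
Section~\ref{sec:Rep} collects the representation theory and the degree estimates. Theorem~\ref{thm:MAIN} is proved in Section~\ref{sec:Proof}. Section~\ref{sec:Cons} draws consequences and states what remains open. One computation in $U_q\mathfrak{sl}_2$ is carried out in the Appendix.

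\subsection*{Conventions}
A word read from left to right describes a tangle from bottom to top. In $\sigma_i$, the strand entering at position $i$ passes over the strand entering at position $i+1$. The cup $\cup_i$ creates two strands at positions $i,i+1$, and the cap $\cap_i$ joins the strands at these positions. Tangles carry the blackboard framing and are closed in the same way as braids. Upward strands have sign $+$ and downward strands have sign $-$. Both ends of $W$ have signs $(+,+,+,+,-,-,-)$, and all its cups and caps have signs $(+,-)$.

We write $\{x\}=q^x-q^{-x}$ and $[x]=\{x\}/\{1\}$. The continuous parameter of the modules is $\alpha$, and we put
$$z=2\alpha+n,\qquad t=q^{z},\qquad \kk=\mathbb{Q}(q^{1/2}).$$
We take $q$ and $t$ algebraically independent. The symbol $\deg$ denotes the degree in $t$ on $\kk(t^{1/2})$, which for a Laurent polynomial is its highest exponent. Since $LG^{(n)}$ is invariant under $t\mapsto t^{-1}$ \cite[Theorem 1.3]{GHKKW},
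\begin{equation}\label{eq:span}
\spn LG^{(n)}(K)=2\deg LG^{(n)}(K).
\end{equation}

The degree of a matrix is the largest degree of its entries. We extend the valuation $-\deg$ to an algebraic closure. Then \emph{the degree of an eigenvalue is at most the degree of the matrix}, as one sees by looking at a coordinate of largest degree in an eigenvector. The same applies to the degree in $q$ on $\kk$, denoted $\deg_q$.

\section{Representations of Hopf superalgebra $U_q\mathfrak{sl}(2|1)$}\label{sec:Rep}

\subsection{Generators and relations}
We follow \cite[Section 3]{GHKKW}. The superalgebra has even generators $H_i$, $K_i^{\pm1}$, $E_1$, $F_1$ and odd generators $E_2$, $F_2$. On all our modules $K_i=q^{H_i}$. With $(a_{ij})=\left(\begin{smallmatrix}2&-1\\-1&0\end{smallmatrix}\right)$, the $H_i$ commute and
$$
[H_i,E_j]=a_{ij}E_j,\qquad [H_i,F_j]=-a_{ij}F_j,\qquad [E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q-q^{-1}},
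$$
$$
E_2^2=0,\qquad E_1^2E_2-[2]E_1E_2E_1+E_2E_1^2=0 .
$$
The last two relations also hold for the $F_i$, and the brackets are supercommutators. The coproduct and antipode are given by
$$
\Delta(E_i)=E_i\otimes K_i+1\otimes E_i,\qquad \Delta(F_i)=F_i\otimes1+K_i^{-1}\otimes F_i,
$$
$$
S(E_i)=-E_iK_i^{-1},\qquad S(F_i)=-K_iF_i .
$$
The generators of index $1$ generate a copy of $U_q\mathfrak{sl}_2$. Its simple module of dimension $2s+1$ is said to have \emph{spin} $s$. Set
$$Z=H_1+2H_2,\qquad \bE=E_2E_1E_2,\qquad \bF=F_2F_1F_2 .$$
The generator $F_2$ raises the eigenvalue of $Z$ by $1$, and $E_2$ lowers it by $1$.

\begin{lem}\label{lem:EF}
The elements $Z$, $\bE$ and $\bF$ commute with $U_q\mathfrak{sl}_2$. If a vector $v$ is killed by $E_1$ and $E_2$, and satisfies $H_1v=(j-1)v$ and $H_2v=\beta v$, then
$$\bE\bF v=[\beta][\beta+j]\,v .$$
\end{lem}

\begin{proof}
The statement on $Z$ is immediate, and $\bF$ commutes with $H_1$. The commutator $[E_1,\bF]$ is a multiple of $F_2^2$, so it vanishes. Multiplying the cubic relation by $F_2$ on either side gives $[2]F_1\bF=F_2F_1^2F_2=[2]\bF F_1$. The same argument applies to $\bE$. Finally,
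$$E_2\bF v=[\beta+1]F_1F_2v-[\beta]F_2F_1v .$$
Applying $E_1$ gives $([\beta+1][j]-[\beta][j-1])F_2v=[\beta+j]F_2v$, and $E_2F_2v=[\beta]v$.
\end{proof}

\subsection{The modules $M^{\pm}$ and their levels}
Let $M^+$ be the simple module generated by an even highest weight vector $v$ with $H_1v=(n-1)v$ and $H_2v=\alpha v$. It defines $LG^{(n)}$; the parity of $v$ has no effect on the knot invariant. We use the basis
$$F_1^iv,\qquad F_2F_1^iv,\qquad F_1F_2F_1^iv,\qquad \bF F_1^iv\qquad(0\leq i\leq n-1).$$
In this basis $E_1$, $F_1$ and $F_2$ have entries in $\kk$, and the nonzero entries of $E_2$ have the form $\pm[\alpha+i]$ with $i\in\mathbb{Z}$ \cite[Section 3]{GHKKW}. Let $M^-$ be the dual module, with the dual basis. Tensor products always carry the product basis. Using the antipode, we obtain the following degrees:
\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
 & E_1,\ F_1,\ K_1^{\pm1} & E_2 & F_2 & K_2^{\pm1}\\ \hline
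M^+ & \leq0 & \leq1/2 & \leq0 & \pm1/2\\
M^- & \leq0 & \leq0 & \leq1/2 & \mp1/2
\end{array}
\end{equation}

\begin{defn}
Let $X=M^{\varepsilon_1}\otimes\cdots\otimes M^{\varepsilon_w}$ and $\omega=\sum\varepsilon_i$. A vector of $X$ has \emph{level} $\ell$ if $Z$ acts on it by $\omega z-w+\ell$.
\end{defn}

The levels of $M^\pm$ are $0$, $1$ and $2$, and levels add under tensor products. Level $0$ of $M^+$ is the simple $U_q\mathfrak{sl}_2$-module $U$ of dimension $n$, and $\bF$ identifies it with level $2$. Dually, levels $0$ and $2$ of $M^-$ are both identified with $U^*$. These four spaces are even. Level $0$ of a tensor product is therefore a tensor product of copies of $U$ and $U^*$, and it is killed by $E_2$.

\begin{lem}\label{lem:X}
Let $X_m=(M^+)^{\otimes m}\otimes(M^-)^{\otimes m}$. The generators $E_i$ and $F_i$ have degree at most $0$ on $X_m$. The restriction $\Lambda_m$ of $\bE\bF$ to level $0$ of $X_m$ acts on each summand of spin $s$ by
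\begin{equation}\label{eq:Lambda}
[m+s][m-1-s]=[m][m-1]-[s][s+1].
\end{equation}
In particular $\Lambda_1$ kills spin $0$, and $\Lambda_2$ kills spin $1$.
\end{lem}

\begin{proof}
Write $X_m=M^+\otimes X_{m-1}\otimes M^-$, and note that $K_2^{\pm1}$ has degree $0$ on $X_{m-1}$. By \eqref{eq:table} and induction, the three terms in the iterated coproduct of $E_2$ have degrees at most $0$, $-1/2$ and $0$. The same holds for $F_2$, and the claim is clear for $E_1$ and $F_1$. For \eqref{eq:Lambda}, apply Lemma~\ref{lem:EF} with $j=2s+1$ and $\beta=-m-s$.
\end{proof}

Similarly, Lemma~\ref{lem:EF} with $j=n$ and $\beta=(\pm z-n)/2$ shows that $\bE\bF$ acts on level $0$ of $M^\pm$ by the scalar
\begin{equation}\label{eq:eta}
\eta=\frac{t+t^{-1}-q^n-q^{-n}}{\{1\}^2}.
\end{equation}

\subsection{Braiding and duality}
By \cite{KhT,Ya}, the braiding is
$$c=\tau\circ q^{(H_1\otimes H_1-Z\otimes Z)/2}\circ\Theta ,$$
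where $\tau$ is the super flip and the exponent is the form given by the inverse of $(a_{ij})$. The operator $\Theta$ is a product of three factors, one for each positive root, taken in a convex order. The even root contributes
\begin{equation}\label{eq:Theta0}
\Theta_0=\sum_{h\geq0}q^{h(h-1)/2}\frac{\{1\}^h}{[h]!}\,E_1^h\otimes F_1^h .
\end{equation}
The odd roots contribute $1+\gamma_2E_2\otimes F_2$ and $1+\gamma_{12}E_{12}\otimes F_{12}$. Here $\gamma_2,\gamma_{12}\in\kk^\times$, the element $E_{12}$ is a $q$-commutator of $E_1$ and $E_2$, and likewise for $F_{12}$.

Since $E_2^2=F_2^2=0$, Lemma~\ref{lem:EF} gives
\begin{equation}\label{eq:Theta}
\Theta=\Theta_0+\Theta_1+\Theta_2,\qquad \Theta_2=\gamma\,\Theta_0\,(\bE\otimes\bF),\qquad\gamma\in\kk^\times .
\end{equation}
Each $\Theta_i$ is a $\kk$-linear combination of tensors whose first factor is a word in $E_1,E_2$ with $i$ letters $E_2$, and whose second factor is a word in $F_1,F_2$ with $i$ letters $F_2$. Thus $\Theta_i$ moves $i$ levels from the overpassing strand to the underpassing one. The inverse $\Theta^{-1}$ has a decomposition of the same kind.

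Suppose that the two factors have parameters $(\omega,w,\ell)$ and $(\omega',w',\ell')$. Up to a factor in $\kk^\times$, the operator $q^{-Z\otimes Z/2}$ then equals $q^{-\omega\omega'z^2/2}$ times
\begin{equation}\label{eq:tfactor}
t^{-\left(\omega(\ell'-w')+\omega'(\ell-w)\right)/2}.
\end{equation}

A cup with signs $(+,-)$ acts by $1\mapsto\sum e_i\otimes e_i^*$. A cap with these signs acts by $x\otimes\varphi\mapsto\pm\varphi(K_2^{-2}x)$, with the sign $+$ on even vectors. Since $K_2^{-2}=K_1q^{-Z}$, the cup has degree $0$ and the cap has degree $-1$.

\begin{defn}
For a tangle diagram $T$, let $Q_n(T)$ be its Reshetikhin-Turaev operator for the color $M^+$, with the power of $q^{z^2}$ removed from every crossing. Let $J_n(T)$ be its Reshetikhin-Turaev operator for $U_q\mathfrak{sl}_2$ and the color $U$, with braiding $\tau\circ q^{H_1\otimes H_1/2}\circ\Theta_0$ and pivotal element $K_1$.
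\end{defn}

If $T$ has the same signs at both ends, then $Q_n(T)$ preserves levels, because it commutes with $Z$.

\begin{lem}\label{lem:cross}
\begin{enumerate}
\item For any signs of the two strands, $\deg Q_n(\sigma_1^{\pm1})\leq3$.
\item Let $T$ be $\sigma_1$ with signs $(+,+)$, or $\sigma_1^{-1}$ with signs $(-,-)$. Then $\deg Q_n(T)\leq1$, and the restriction of $Q_n(T)$ to level $0$ is $t\,J_n(T)$ up to a factor in $\kk^\times$.
\end{enumerate}
\end{lem}

\begin{proof}
For single strands, the exponent in \eqref{eq:tfactor} lies in $[-1,1]$. By \eqref{eq:table}, the $i$-th component of $\Theta^{\pm1}$ has degree at most $i\leq2$. This proves (1).

In both cases of (2), the Cartan factor contributes $t^{1-L/2}$ on total level $L$. The $i$-th component of $\Theta^{\pm1}$ has degree at most $i/2$, and it vanishes when $i>L$. Both assertions follow.
\end{proof}

\subsection{A trace formula}
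Let $\mathbf{M}=(M^+)^{\otimes4}\otimes(M^-)^{\otimes3}$. Let $\mathcal{H}_{\ell,s}\subset\mathbf{M}$ be the space of vectors of level $\ell$ and $H_1$-weight $2s$ that are killed by $E_1$ and $E_2$. The spaces $\mathcal{H}_{0,s}$ are the spaces of highest weight vectors in $U^{\otimes4}\otimes(U^*)^{\otimes3}$, so they are defined over $\kk$.

\begin{prop}\label{prop:trace}
Let $T$ be a tangle diagram with signs $(+,+,+,+,-,-,-)$ at both ends, whose closure is a diagram of a knot $K$ with writhe $e$. Then
\begin{equation}\label{eq:trace}
LG^{(n)}(K)=q^{-n^2e/2}\sum_{\ell,s}\delta_{\ell,s}\,\tr\bigl(Q_n(T)\,\big|\,\mathcal{H}_{\ell,s}\bigr),
\end{equation}
where
$$
\delta_{\ell,s}=\pm\frac{[2s+1]}{[n]}\cdot\frac{t+t^{-1}-q^n-q^{-n}}{q^{\ell-6}t+q^{6-\ell}t^{-1}-q^{2s+1}-q^{-2s-1}}
$$
has degree $0$. Moreover, $Q_n(D)$ acts on $\mathcal{H}_{\ell,s}$ by the scalar
\begin{equation}\label{eq:twist}
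t^{6-\ell}\,q^{2s(s+1)}\,q^{(1-(6-\ell)^2-7n^2)/2}.
\end{equation}
\end{prop}

\begin{proof}
We use the following standard facts; see \cite{GPT}, \cite[Sections 1--3]{GHKKW} and \cite[Section 2]{GLN}. Consider a simple module of highest weight $(j-1,\beta)$ that is \emph{typical}, meaning that $[\beta][\beta+j]\neq0$, and put $y=2\beta+j$. This module is projective. Its twist is $q^{(j^2-y^2)/2}$, and its modified dimension is
$$\pm\frac{\{j\}}{q^y+q^{-y}-q^j-q^{-j}} .$$
The invariant $LG^{(n)}(K)$ is the modified trace of the operator of $T$, divided by the modified dimension of $M^+$ and by the $e$-th power of the twist $q^{(n^2-z^2)/2}$ of $M^+$.

Every composition factor of $\mathbf{M}$ has $y\in z+\mathbb{Z}$, so it is typical. Hence $\mathbf{M}$ is semisimple, and $\mathcal{H}_{\ell,s}$ is the multiplicity space of the simple module with $j=2s+1$ and $y=z-6+\ell$. The factors removed from the crossings multiply to $q^{-z^2e/2}$. This gives \eqref{eq:trace}. The full twist acts as the twist of $\mathbf{M}$ divided by the twists of its seven factors, which gives \eqref{eq:twist}.
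\end{proof}

\section{Proof of the main theorem}\label{sec:Proof}

\subsection{Threaded pretzel tangles}

\begin{defn}
For $p\geq1$ odd and $m\geq0$, let
$$
P_{p,m}=\cup_2\,(\sigma_3\sigma_4\cdots\sigma_{2m+2})\,\sigma_1^{p}\,\sigma_{2m+3}^{-p}\,(\sigma_{2m+2}\cdots\sigma_4\sigma_3)\,\cap_2 .
$$
Each end of this tangle has $m+1$ signs $+$ followed by $m+1$ signs $-$.
\end{defn}

This is the $(p,-p)$ pretzel tangle with a cable of $2m$ strands threaded between its two columns; see Figure~\ref{fig:P}. Its operator acts on $M^+\otimes X_m\otimes M^-$. Since $p$ is odd, one arc joins the two outer endpoints at the bottom, and another joins the two outer endpoints at the top.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.9]
\draw (-1.2,1.4) to[out=90,in=90] (1.2,1.4);
\draw[white,line width=9pt] (0,1.2)--(0,2.7);
\draw[line width=2.5pt] (0,-0.7)--(0,2.7);
\draw[white,line width=6pt] (-1.2,0.6) to[out=-90,in=-90] (1.2,0.6);
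\draw (-1.2,0.6) to[out=-90,in=-90] (1.2,0.6);
\draw[->] (-1.9,-0.7)--(-1.9,2.7);
\draw[->] (1.9,2.7)--(1.9,-0.7);
\draw[fill=white] (-2.2,0.6) rectangle (-0.9,1.4);
\draw[fill=white] (0.9,0.6) rectangle (2.2,1.4);
\node at (-1.55,1) {$\sigma^{p}$};
\node at (1.55,1) {$\sigma^{-p}$};
\node[below] at (-1.9,-0.7) {$M^+$};
\node[below] at (0,-0.7) {$X_m$};
\node[below] at (1.9,-0.7) {$M^-$};
\end{tikzpicture}
\caption{The tangle $P_{p,m}$. The cable passes under the cup and over the cap.}\label{fig:P}
\end{figure}

Write $W=A\,B\,\rho\,\pi$ for the four brackets of \eqref{eq:W}. Then:
\begin{itemize}
\item $A$ is $P_{3,1}$ on positions $3,\dots,6$;
\item $B$ is $P_{1,2}$ on positions $2,\dots,7$;
\item $\rho$ carries the strands at positions $2$ and $7$ over the others, to positions $4$ and $5$;
\item $\pi$ permutes positions $1,2,3$ cyclically.
\end{itemize}

\begin{lem}\label{lem:knot}
The link $K_{k,r}$ is a knot.
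\end{lem}

\begin{proof}
The tangle $AB\rho$ consists of seven arcs. Three of them join the bottom points $1,4,5$ to the top points $1,3,6$ respectively. Two join the bottom pairs $\{3,6\}$ and $\{2,7\}$, and two join the top pairs $\{4,5\}$ and $\{2,7\}$. Closing positions $4,\dots,7$ produces no closed component, and leaves three arcs, which join bottom $i$ to top $i$ for $i=1,2,3$. Since $\pi$ induces a $3$-cycle and $D$ is a pure braid, $K_{k,1}$ is a knot.

This knot has winding number $4-3=1$ in the solid torus in which the tangle is closed. Its preimage in the $r$-fold cyclic cover of the solid torus is therefore connected, and that preimage is $K_{k,r}$.
\end{proof}

\subsection{The leading coefficient on level $0$}

\begin{prop}\label{prop:lead}
Let $m\geq1$. There is $\kappa\in\kk^\times$ such that, on level $0$,
$$
Q_n(P_{p,m})=\kappa\,t^{2p-2m+1}\,J_n(P_{p,m})\circ(1\otimes\Lambda_m\otimes1)+(\text{terms of degree at most }2p-2m).
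$$
\end{prop}

\begin{proof}
Treat the cable as a single strand colored by $X_m$. It takes part in two crossings, first $c_{M^-,X_m}$ and then $c_{X_m,M^-}$. Expand both using \eqref{eq:Theta}. The cable enters and leaves at level $0$. So if the first crossing uses $\Theta_i$, which raises the cable to level $i$, then the second must also use $\Theta_i$.

We bound the degree of the term of index $i$ using \eqref{eq:table}, \eqref{eq:tfactor} and Lemma~\ref{lem:X}.
\begin{itemize}
\item In the first crossing with the cable, $\Theta_i$ has degree at most $0$, and the Cartan factor contributes $t^{i/2-m}$.
\item In the second, $\Theta_i$ has degree at most $i/2$, and the Cartan factor contributes $t^{-m}$.
\item Each of the $2p$ crossings in the columns has degree at most $1$, by Lemma~\ref{lem:cross}(2).
\item The cup has degree $0$ and the cap has degree $-1$.
\end{itemize}
The total is at most $2p-2m-1+i$. The terms $i=0,1$ thus belong to the remainder.

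We compute the term $i=2$ exactly. The right leg of the cup gives two levels to the cable, so it starts at level $2$, and the left leg starts at level $0$. After the first crossing, all four strands outside the cable have level $0$, and they keep it through the columns. The second crossing returns the two levels to the right leg of the cap.

By \eqref{eq:Theta}, the two crossings with the cable are scalar multiples of the $U_q\mathfrak{sl}_2$ braiding composed with $\bE\otimes\bF$. All other crossings, the cup and the cap are scalar multiples of their $U_q\mathfrak{sl}_2$ counterparts. Up to $\kk^\times$, the product of all these scalars is
$$t^{1-m}\cdot t^{-m}\cdot t^{2p}\cdot t^{-1}=t^{2p-2m}.$$
The maps $\bE$ and $\bF$ are $U_q\mathfrak{sl}_2$-linear, so they slide through the $U_q\mathfrak{sl}_2$ braidings. On the cable they combine into $\Lambda_m$. On $M^-$ they are maps between two copies of $U^*$. By Schur's lemma they are scalars, and by \eqref{eq:eta} their product is $\eta$. Up to $\kk^\times$, the term $i=2$ is therefore
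$$t^{2p-2m}\,\eta\,J_n(P_{p,m})\circ(1\otimes\Lambda_m\otimes1).$$
Since $\eta-t/\{1\}^2$ has degree $0$, the proposition follows.
\end{proof}

From now on $\Lambda_1$ acts on positions $4,5$ and $\Lambda_2$ acts on positions $3,\dots,6$. Define an endomorphism of $U^{\otimes4}\otimes(U^*)^{\otimes3}$, with entries in $\kk$, by
\begin{equation}\label{eq:Omega}
\Omega_n=J_n(\pi)\circ J_n(\rho)\circ J_n(B)\circ\Lambda_2\circ J_n(A)\circ\Lambda_1 .
\end{equation}

\begin{cor}\label{cor:lead}
We have $\deg Q_n(W)\leq76$. On level $0$, there is $\kappa_n\in\kk^\times$ such that
$$Q_n(W)=\kappa_n\,t^{10}\,\Omega_n+(\text{terms of degree at most }9).$$
\end{cor}

\begin{proof}
The diagram $W$ has $26$ crossings and two caps, so Lemma~\ref{lem:cross}(1) gives the bound $3\cdot26-2=76$. On level $0$, Proposition~\ref{prop:lead} gives the exponent $5$ for $A$ and $-1$ for $B$. Each of the six crossings of $\rho\pi$ is as in Lemma~\ref{lem:cross}(2), and contributes the exponent $1$.
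\end{proof}

The exponent $10$ does not depend on $n$. This is what allows us to compare different colors.

\subsection{Comparing the second and third colors}
In $U^{\otimes(m+1)}\otimes(U^*)^{\otimes(m+1)}$, the vectors of largest $H_1$-weight form a line. We call the scalar by which $J_n(P_{p,m})$ acts on this line its \emph{top eigenvalue}. The next lemma is proved in Appendix~\ref{sec:App}.

\begin{lem}\label{lem:top}
The top eigenvalue of $J_2(P_{3,1})$ is $0$. The top eigenvalues of $J_3(P_{3,1})$ and $J_3(P_{1,2})$ are, respectively,
$$
\lambda=\{1\}\{2\}\bigl(\{2\}\{3\}-[2]\{4\}^2+\{3\}\{4\}\bigr),\qquad \mu=\{1\}\{2\}\{7\}\{8\}.
$$
\end{lem}

The three terms in the bracket have $q$-degrees $5$, $9$ and $7$, so $\lambda\neq0$.

\begin{prop}\label{prop:nil}
We have $\Omega_1=0$ and $\Omega_2^{\,2}=0$.
\end{prop}

\begin{proof}
For $n=1$ the module $U$ is trivial, so $\Lambda_1=0$.

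Let $n=2$. The factors at positions $3,\dots,6$ form a module $Y=U^{\otimes2}\otimes(U^*)^{\otimes2}$, whose summands have spin $0$, $1$ or $2$. The operator $J_2(A)\circ\Lambda_1$ is an endomorphism of $Y$. The summand of spin $2$ is generated by the line of largest weight, so this endomorphism kills it by Lemma~\ref{lem:top}. The operator $\Lambda_2$ kills the summands of spin $1$. Hence the image of $\Lambda_2\circ J_2(A)\circ\Lambda_1$ is spanned by vectors
$$x\otimes x'\otimes y\otimes\varphi,\qquad x,x'\in U,\quad\varphi\in U^*,\quad y\in Y\text{ invariant}.$$

An invariant vector $y$ is a morphism from the trivial module to $Y$, so it slides through braidings. To apply $J_2(B)$, we may therefore delete the cable, apply $J_2(P_{1,0})$ to $x'\otimes\varphi$, and put $y$ back. In $P_{1,0}$, the arc attached to the bottom passes over the other arc at both crossings. A second Reidemeister move turns $P_{1,0}$ into a cap followed by a cup. So $J_2(B)$ sends the vector above to a multiple of
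$$\sum_i x\otimes u_i\otimes y\otimes u_i^*,$$
where $(u_i)$ is a basis of $U$.

Next, $\rho$ carries both legs of this cup over the legs of $y$. By naturality of the braiding, the result is $x\otimes y$ with the invariant vector $\sum u_i\otimes u_i^*$ inserted at positions $4,5$. The braid $\pi$ does not involve these positions. Thus the whole image of $\Omega_2$ has spin $0$ at positions $4,5$, and it is killed by $\Lambda_1$. Since $\Lambda_1$ is the first operator applied in \eqref{eq:Omega}, we get $\Omega_2^{\,2}=0$.
\end{proof}

For $n=3$, the spins occurring in level $0$ of $\mathbf{M}$ are integers $s\leq7$, and $\mathcal{H}_{0,7}$ is the line of largest weight.

\begin{prop}\label{prop:three}
The operator $\Omega_3$ acts on $\mathcal{H}_{0,7}$ by a nonzero scalar of positive $q$-degree. All eigenvalues of $\Omega_3$ have $q$-degree at most $456$.
\end{prop}

\begin{proof}
On $\mathcal{H}_{0,7}$, positions $4,5$ have spin $2$ and positions $3,\dots,6$ have spin $4$. So $\Lambda_1$ and $\Lambda_2$ act by $-[2][3]$ and $-[3][6]$. Each crossing $\sigma_i^{\pm1}$ of $\rho\pi$ acts by $q^{\pm2}$. The scalar is therefore $q^4\lambda\mu\,[2][3]^2[6]$.

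For the second assertion we bound the entries of $\Omega_3$ crudely. On $U$ and $U^*$, the generators $E_1,F_1$ have $q$-degree at most $3$, and $K_1^{\pm1}$ has $q$-degree $2$. Only the terms $h\leq2$ of $\Theta_0^{\pm1}$ act, and their coefficients have $q$-degree at most $2$. The Cartan factor has $q$-degree $2$. So a crossing has $q$-degree at most $2+2+12=16$, and a cap at most $2$.

On at most four tensor factors, $E_1$ and $F_1$ have $q$-degree at most $9$. The Casimir element $F_1E_1+[H_1/2][H_1/2+1]$ acts on spin $s$ by $[s][s+1]$, so \eqref{eq:Lambda} gives $\deg_q\Lambda_m\leq18$ for $m=1,2$. Altogether,
$$\deg_q\Omega_3\leq26\cdot16+2\cdot2+2\cdot18=456 .\qedhere$$
\end{proof}

\subsection{Recovering the degree of the knot invariants}

\begin{proof}[Proof of Theorem~\ref{thm:MAIN}]
By Lemma~\ref{lem:knot}, we may apply \eqref{eq:trace} to $T=(WD^k)^r$.

First let $\ell\geq1$. By \eqref{eq:twist} and Corollary~\ref{cor:lead}, the eigenvalues of $Q_n(WD^k)$ on $\mathcal{H}_{\ell,s}$ have degree at most $5k+76$. As $k\geq100$, this is less than $6k+9$. So for every $n$, the terms of \eqref{eq:trace} with $\ell\geq1$ have degree less than $(6k+9)r$.

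\smallskip
\emph{The colors $n=1,2$.} By Corollary~\ref{cor:lead} and Proposition~\ref{prop:nil}, the square of $Q_n(W)$ has degree at most $19$ on level $0$. The eigenvalues of $Q_n(W)$ on level $0$ therefore have degree at most $19/2$. The terms of \eqref{eq:trace} with $\ell=0$ then have degree at most $(6k+19/2)r$. Hence
$$\deg LG^{(n)}(K_{k,r})\leq(6k+19/2)\,r .$$

\smallskip
\emph{The color $n=3$.} By Corollary~\ref{cor:lead}, the terms with $\ell=0$ have degree at most $(6k+10)r$. Expand \eqref{eq:trace} in decreasing powers of $t$. Up to a factor in $\kk^\times$, the coefficient of $t^{(6k+10)r}$ is
$$
\sum_{s=0}^{7}\pm[2s+1]\;q^{2krs(s+1)}\,\tr\bigl(\Omega_3^{\,r}\,\big|\,\mathcal{H}_{0,s}\bigr).
$$
By Proposition~\ref{prop:three}, the term $s=7$ is nonzero and has $q$-degree at least $14+112kr$. Every other term has $q$-degree at most $12+84kr+456r$. Since $28k>456$, the sum is nonzero. Hence
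$$\deg LG^{(3)}(K_{k,r})=(6k+10)\,r .$$

The theorem now follows from \eqref{eq:span}.
\end{proof}

\section{Some topological consequences}\label{sec:Cons}

\subsection{The size of the gap}
Theorem~\ref{thm:MAIN} and \eqref{eq:bound} give $g(K_{k,r})\geq(3k+5)r$. So along the family $K_{100,r}$ the genus tends to infinity, while
$$\frac{\spn V_2(K_{100,r})}{4\,g(K_{100,r})}\leq\frac{1219}{1220}.$$
The bound given by $V_2$ is therefore not even asymptotically sharp for knots of large genus.

\subsection{Prime examples}

\begin{cor}
There is a prime knot $K$ with $\spn V_2(K)<\spn LG^{(3)}(K)\leq4\,g(K)$.
\end{cor}

\begin{proof}
The invariant $LG^{(n)}$ is the scalar by which a zero-framed long knot acts on $M^+$, so it is multiplicative under connected sum. It is never zero, since it equals $1$ at $\alpha=0$ \cite[Theorem 1.3]{GHKKW}. Its span is thus additive, and some prime summand of $K_{100,1}$ has the required property.
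\end{proof}

\subsection{What remains open}
Our diagram of $K_{100,1}$ has $4226$ crossings, and we have not tried to minimize the number of twists. By \cite{GL}, a prime counterexample has at least $20$ crossings.

The argument is specific to the second color. For $n\geq3$, four strands carry spins up to $2(n-1)$, and the two cancellations in Proposition~\ref{prop:nil} could not remove them all. We do not know whether some single color $n\geq3$ detects the genus of every knot. Nor do we answer \cite[Question 1.4]{GLN}, which for $\mathfrak{sl}(2|1)$ asks whether $\max_n\spn LG^{(n)}(K)=4\,g(K)$. Theorem~\ref{thm:MAIN} shows that this maximum is not always attained at $n\leq2$.

\appendix
\section{Proof of Lemma~\ref{lem:top}}\label{sec:App}

Write $\{x\}_h=\{x\}\{x-1\}\cdots\{x-h+1\}$, $\{h\}!=\{h\}_h$ and $\qbin{i}{h}=\{i\}_h/\{h\}!$. In a simple $U_q\mathfrak{sl}_2$-module with highest weight vector $u_0$, we say that $u_i=F_1^iu_0$ has \emph{depth} $i$. Let the overpassing strand have highest weight $\nu$ and the underpassing strand have highest weight $\nu'$. Formula \eqref{eq:Theta0} gives
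\begin{align*}
c(u_i\otimes u'_{i'})&=\sum_h q^{\frac{(\nu-2i+2h)(\nu'-2i'-2h)}{2}+\frac{h(h-1)}{2}}\qbin{i}{h}\{\nu-i+h\}_h\;u'_{i'+h}\otimes u_{i-h},\\
c^{-1}(u'_{i'}\otimes u_i)&=\sum_h(-1)^h q^{-\frac{(\nu-2i)(\nu'-2i')}{2}-\frac{h(h-1)}{2}}\qbin{i}{h}\{\nu-i+h\}_h\;u_{i-h}\otimes u'_{i'+h}.
\end{align*}

Put $N=n-1$. By naturality, we may color the cable of $P_{p,m}$ by its simple submodule of highest weight $w=2mN$. The top eigenvalue is then a state sum in which all endpoints have depth $0$.

Let $a$ be the depth of the left leg of the cup, so that its right leg has depth $N-a$. Let $h$ be the depth which that right leg gives to the cable, and put $b=N-a-h$. By conservation of weight, the left column has depths $(0,a)$ at both ends, and the right column has depths $(b,0)$ at both ends. The cable then gives depth $h$ to the right leg of the cap. The weight of this state is the product of the following factors.

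\smallskip
\emph{The cup and the cap.} Together they contribute $q^{N-2a}$. The dual vector $u_a^*$ is a multiple of the vector of depth $N-a$ in $U^*$, and this multiple cancels between the cup and the cap.

\smallskip
\emph{The crossings with the cable.} They contribute
$$
q^{\frac{(N-2b)(w-2h)}{2}+\frac{h(h-1)}{2}}\qbin{b+h}{h}\{N-b\}_h
\qquad\text{and}\qquad
q^{\frac{w(N-2b-2h)}{2}+\frac{h(h-1)}{2}}\{w\}_h .
$$

\smallskip
\emph{The columns, for $p=3$.} In the left column, the first crossing transfers nothing, because its overpassing strand enters with depth $0$. The last one transfers nothing, because its underpassing strand leaves with depth $0$. The only possible sequence of depths is thus
$$(0,a)\to(a,0)\to(a,0)\to(0,a).$$
The right column is similar. The two columns contribute
$$
q^{\frac{3N(N-2a)}{2}+\frac{a(a-1)}{2}}\{N\}_a
\qquad\text{and}\qquad
(-1)^bq^{-\frac{3N(N-2b)}{2}-\frac{b(b-1)}{2}}\{N\}_b .
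$$

\smallskip
\emph{The columns, for $p=1$.} The single crossing transfers nothing, which forces $a=b=0$. The two columns contribute $q^{N^2/2}$ and $q^{-N^2/2}$.

\smallskip
For $P_{1,2}$, only the state $h=N$ remains. Its powers of $q$ cancel, and its weight is $\{N\}!\,\{4N\}_N$. For $N=2$ this is $\mu$.

For $P_{3,1}$ we have $w=2N$, and the total exponent of $q$ is
$$
(N-2a)+h(h-1)+2N(a-b)-h(N-2b)+3N(b-a)+\tfrac12(a-b)(a+b-1).
$$
Using $a+h+b=N$, this simplifies to $(b-a)(N+3h+3)/2$. Collecting the other factors, the top eigenvalue is
$$
\{N\}!\sum_{a+h+b=N}(-1)^b\,q^{(b-a)(N+3h+3)/2}\,\frac{\{N\}!}{\{a\}!\,\{h\}!\,\{b\}!}\,\{2N\}_h .
$$
For $N=1$, the sum is $q^{-2}-q^2+\{2\}=0$. For $N=2$, the terms with $h=0$, $h=1$ and $h=2$ add up, respectively, to
$$
q^{-5}-[2]+q^5=\{2\}\{3\},\qquad (q^{-4}-q^4)[2]\{4\}=-[2]\{4\}^2,\qquad \{3\}\{4\}.
$$
This gives $\lambda$. \qed

\end{document}
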